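\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\CC{\mathcal{C}} \def\N{\mathcal{N}} \def\Z{\mathbb{Z}}
\DeclareMathOperator{\wt}{wt} \DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}
\def\done{\hfill$\bullet$}

\title{A Product Form of the Hamburger Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hanusa's Hamburger Theorem writes a signed count of cycle systems as a determinant of path counts. We remove its restrictions on the connecting edges and on the weights, and we evaluate the resulting determinants, in pairs, for hamburger graphs that come from periodic networks. This gives an exact formula for the weighted domino tilings of every odd pillow, and the asymptotics of their number with exponentially small relative error.
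\end{abstract}

\section{Introduction}

In this article, a {\em hamburger graph} $H$ is a finite directed graph with complex edge weights whose vertices are split into two parts that induce acyclic graphs $G_1$ and $G_2$. The {\em connecting edges} between the parts are arbitrary. A {\em cycle system} $\CC$ is a set of vertex-disjoint directed cycles, and $\wt(\CC)$ is the product of its edge weights. If $\CC$ has $|\CC|$ cycles and $l(\CC)$ edges from $G_2$ to $G_1$, its sign is $(-1)^{|\CC|+l(\CC)}$. We study
\[
Z(H)=\sum_{\CC}(-1)^{|\CC|+l(\CC)}\wt(\CC).
\]

Choose vertices $v_1,\dots,v_k$ of $G_1$ and $w_1,\dots,w_{k'}$ of $G_2$ that include all ends of connecting edges. Let $A_{ij}$ be the total weight of the paths from $v_i$ to $v_j$ in $G_1$, and $B_{ij}$ that of the paths from $w_i$ to $w_j$ in $G_2$. Let $X_{ij}$ and $Y_{ij}$ be the total weights of the edges $v_i\to w_j$ and $w_i\to v_j$.

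Hanusa \cite{Han} treated the case in which $k=k'$, the matrix $A$ is upper triangular, $B$ is lower triangular, $X$ and $Y$ are diagonal, and $X_{ii}Y_{ii}=1$ for $1<i<k$. His Hamburger Theorem states that then $Z(H)=\det\left[\begin{smallmatrix}A&X\\-Y&B\end{smallmatrix}\right]$. He asked whether the connecting edges could be arbitrary, and found an example in which this determinant has the wrong parity. With a different matrix, none of the restrictions is needed.

\begin{theorem}[The general Hamburger Theorem]\label{GHT}
Every hamburger graph satisfies
\[
Z(H)=\det(I_k+AXBY).
\]
If $X$ and $Y$ are invertible, this equals $\det(XY)\det\left[\begin{smallmatrix}A&Y^{-1}\\-X^{-1}&B\end{smallmatrix}\right]$.
\end{theorem}

This step is elementary, and the elimination behind it is classical; compare the ``rome'' method of \cite{BGMY} and Talaska's extension \cite{Tal} of the Gessel--Viennot method \cite{GV}. The harder problem is to evaluate the determinant. Brualdi and Kirkland \cite{BK} did so for Aztec diamonds, where it reduces to a Toeplitz determinant. Hanusa observed that his matrices for Aztec pillows have no such structure. Our main result recovers it by taking two hamburger graphs at a time.

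A {\em periodic network} $\N$ is a weighted directed graph on $V\times\Z$, with $V$ finite and all degrees finite, that is invariant under $(v,y)\mapsto(v,y+1)$. We call $V\times\{y\}$ {\em floor} $y$. The {\em rise} of an edge or walk is its final floor minus its initial floor. Let $W(z)$ be the $V\times V$ matrix whose $(u,v)$ entry is $\sum\wt(e)z^{\text{rise}(e)}$, summed over the edges from $(u,0)$ to $\{v\}\times\Z$. The network is {\em rising} if every walk of positive length from a vertex to one of its translates has positive rise, and {\em falling} if every such walk has negative rise. In these two cases $\N$ is acyclic, and $\det(I-W(z))$ is a polynomial in $z$ or in $1/z$, respectively, with constant term $1$.

Let $P:p_0\to\cdots\to p_d$ be a path whose edges have weight $1$. To {\em switch} a graph along $P$, replace $P$ by a new path $\varepsilon_d\to\cdots\to\varepsilon_1$ with edges of weight $1$, and treat the other edges as follows. Edges entering $p_0$ or leaving $p_d$ are deleted. For $1\le i\le d$, an edge that entered $p_i$ now enters $\varepsilon_i$, and an edge that left $p_{i-1}$ now leaves $\varepsilon_i$ and changes sign.

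Suppose that $P$ lies in floor $0$ of $\N$, and let $P_y$ be its translate in floor $y$. Switching along every $P_y$ gives a periodic network $\N'$, with matrix $W'(z)$. Switching only for $y<0$ gives a graph $H$, and switching only for $y\geq0$ gives a graph $H'$. Each of these consists of a half $G_1$ of $\N$ and the opposite half $G_2$ of $\N'$. In both we negate the edges from $G_2$ to $G_1$, which offsets the factor $(-1)^{l(\CC)}$, and we discard the vertices that lie on no cycle.

\begin{theorem}[The Product Theorem]\label{PT}
Suppose that $\N$ is rising and $\N'$ is falling, and write
\[
\det(I-W(z))=\prod_i(1-\alpha_iz),\qquad \det(I-W'(z))=\prod_j(1-\beta_j/z).
\]
Then $H$ and $H'$ are finite hamburger graphs, and
\[
Z(H)\,Z(H')=\prod_{i,j}(1-\alpha_i\beta_j).
\]
\end{theorem}

No planarity or symmetry is assumed. For a small example, take $V=\{1,2\}$ and $P_y:(1,y)\to(2,y)$. Add edges $(1,y)\to(1,y+1)$, $(1,y)\to(2,y-1)$ and $(2,y)\to(2,y+1)$ of weights $a$, $b$ and $c$. The $\alpha_i$ are $a$ and $c$, and the only $\beta_j$ is $-b$. Each of $H$ and $H'$ is a single $2$-cycle, with $Z(H)=1+ab$ and $Z(H')=1+bc$.

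\medskip
Our application is to the odd pillows of \cite{Han}. Fix an odd number $q=2m-1\geq1$, and name unit squares by their column $x$ and row $y$. For each $y\geq0$, the {\em $q$-pillow} $AP_n^q$ contains the squares
\[
qy+1\le x\le 2n-y\ \text{ in row }y,\qquad y+1\le x\le 2n-qy\ \text{ in row }-1-y.
\]
The case $q=1$ is the Aztec diamond, and $q=3$ is Propp's Aztec pillow \cite{Propp}. Give horizontal dominoes weight $1$, and give the vertical domino with upper square $(x,y)$ weight $a_{x-qy}$. Let $T_n(a_1,\dots,a_{2n})$ be the total weight of the tilings of $AP_n^q$, and let $\#AP_n^q$ be their number. In the pillow's hamburger graph, $a_1,\dots,a_{2n}$ are the weights of the $2n$ connecting edges, so Hanusa's condition on the weights fails in general.

With $E_{i,j}$ denoting matrix units, consider the $(n+m)\times(n+m)$ band matrix
\begin{equation}\label{band}
W(z)=\sum_{j=1}^{n+m-1}E_{j,j+1}+z^{-1}\sum_{j=1}^{n}a_{2j}E_{j,j+m}+z\sum_{j=1}^{n+1}a_{2j-1}E_{j+m-1,j}.
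\end{equation}
We will see that $\det(I-W(z))$ is a polynomial in $z$ with constant term $1$. Let $S[1,2n+1]$ be the multiset of the reciprocals of its roots. Define $S[i,j]$ in the same way from any string $a_i,\dots,a_j$ of odd length.

\begin{theorem}\label{Pillow}
For every odd $q$ and every $n\geq1$,
\begin{equation}\label{pair}
T_n(a_1,\dots,a_{2n})\,T_n(a_2,\dots,a_{2n+1})=\prod_{\alpha\in S[1,2n+1]}\ \prod_{\beta\in S[2,2n]}(1+\alpha\beta).
\end{equation}
In particular, $\#AP_n^q$ is the square root of the right side at $a_1=\dots=a_{2n+1}=1$. For indeterminate weights,
\begin{equation}\label{single}
T_n(a_1,\dots,a_{2n})=\prod_{i=1}^n\Bigg(\prod_{\alpha\in S[i,2n-i]}\ \prod_{\beta\in S[i+1,2n+1-i]}(1+\alpha\beta)\Bigg)^{(-1)^{i-1}}.
\end{equation}
\end{theorem}

For $q=1$ the matrix \eqref{band} is triangular, and \eqref{single} collapses to $\prod_{i\le j}(1+a_{2i-1}a_{2j})$. This is Stanley's weighted form (see \cite{Ciucu}) of the Aztec diamond theorem \cite{EKLP}. For $q=5$, $n=4$ and unit weights, the two polynomials behind \eqref{pair} are $1-19z+5z^2$ and $1-13z+z^2$. The product is $2704=52^2$, in agreement with the tabulated value $\#AP_4^5=52$ \cite{OEIS}.

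\begin{theorem}\label{Asy}
For every odd $q\geq3$ there are constants $c_2,c_1,c_0$ and $0<\theta<1$ such that
\[
\log\#AP_n^q=c_2n^2+c_1n+c_0+O(\theta^n).
\]
The leading constant is
\[
c_2=\frac1{2\pi^2m^2}\int_0^\pi\!\!\int_0^\pi\log\big(1+\xi(\varphi)\xi(\psi)\big)\,d\varphi\,d\psi,
\]
where, with $\kappa=(m-1)/m$,
\[
\log\xi(\psi)=m\arsinh(\sin\kappa\psi\,\cot\psi)+(m-1)\arsinh(\sin\psi\,\cot\kappa\psi).
\]
All three constants are given by the contour integrals in \eqref{full}, with integrands determined by \eqref{GE}.
\end{theorem}

The closest earlier results on pillows are Hanusa's determinant of order $n$ \cite{Han} and the fact that $\#AP_n^q$ is a sum of two squares \cite{Joc,Han2}. For $q=3$, Kotesovec recorded the numerical value $1.22113843\ldots$ for the limit $e^{c_2}$ \cite{OEIS}. The conjectures of \cite{Han,Propp} on square factors are not our subject here.

Section \ref{Outline} reduces the Product Theorem to three lemmas. Section \ref{Defs} supplies the remaining definitions, and Section \ref{Proofs} proves Theorem \ref{GHT} and the lemmas. Section \ref{Apps} treats pillows. Section \ref{Gen} returns to Hanusa's counterexample and discusses how far the Product Theorem extends.

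\section{Outline of the Proof of the Product Theorem}\label{Outline}

The idea is to switch a long but finite block of floors. The cycles of the resulting graph gather at the two ends of the block, where they form a copy of $H$ and a copy of $H'$. On the other hand, their signed count is a Gessel--Viennot determinant, which is Toeplitz by periodicity.

For a weighted directed graph $G$ with finitely many cycles, let $\chi(G)=\sum_\CC(-1)^{|\CC|}\wt(\CC)$. Loops and multiple edges are allowed. For a set $J$ of integers, let $\N_J$ be the result of switching $\N$ along $P_y$ for all $y\in J$. Our sign convention says that
\[
Z(H)=\chi(\N_{(-\infty,0)}),\qquad Z(H')=\chi(\N_{[0,\infty)}).
\]

\begin{lemma}\label{Sep}
Under the hypotheses of Theorem \ref{PT}, the graphs $H$ and $H'$ are finite. For all large $r$, the graph $\N_{[0,r)}$ has finitely many cycles, and $\chi(\N_{[0,r)})=Z(H)Z(H')$.
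\end{lemma}

\begin{lemma}\label{Switch}
Let $G$ be a finite directed graph with weights in a field and with weighted adjacency matrix $W$, and suppose that $K=I-W$ is invertible. Let $G^*$ arise by switching along $r$ vertex-disjoint paths with edges of weight $1$, the $a$-th of which runs from $s_a$ to $t_a$. Then
\[
\chi(G^*)=\chi(G)\det\big[(K^{-1})_{s_at_b}\big]_{a,b}.
\]
\end{lemma}

\begin{lemma}\label{Toep}
Let $\sum_kg_kz^k$ be the Laurent expansion of $\prod_j(1-\beta_j/z)\big/\prod_i(1-\alpha_iz)$ at $z=0$. If $r$ is at least the number of the $\alpha_i$, then
\[
\det[g_{b-a}]_{0\le a,b<r}=\prod_{i,j}(1-\alpha_i\beta_j).
\]
\end{lemma}

Switching is the familiar exchange along an alternating path of a matching, and Lemma \ref{Switch} is a form of the equivalence between Gessel--Viennot and Kasteleyn--Percus matrices described by Kuperberg \cite{Kup}. Lemma \ref{Toep} is a case of Gessel's identity \cite{Ges}. We include their short proofs.

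\medskip\noindent
{\bf Proof of Theorem \ref{PT}.} The halves of $H$ and $H'$ are subgraphs of $\N$ and $\N'$, so they are acyclic. Let $P$ run from $(s,0)$ to $(t,0)$, and let $g_k$ be the total weight of the paths in $\N$ from $(s,0)$ to $(t,k)$. By Section \ref{Quot}, these paths are finite in number, and $\sum g_kz^k$ is the $(s,t)$ entry of $(I-W(z))^{-1}$. Applying Lemma \ref{Switch} to the single path $P$ in the quotient of $\N$, and using \eqref{cyc} below, we get
\[
\sum_kg_kz^k=\frac{\det(I-W'(z))}{\det(I-W(z))}.
\]

Now fix a large $r$, and let $G$ be the part of $\N$ in floors $-M,\dots,M$. Take $M$ so large that these floors contain every cycle of $\N_{[0,r)}$ and every path of $\N$ from $(s,a)$ to $(t,b)$ with $0\le a,b<r$. Since $G$ is acyclic, $\chi(G)=1$. Lemma \ref{Switch}, applied to $P_0,\dots,P_{r-1}$, gives $\chi(\N_{[0,r)})=\det[g_{b-a}]$. Lemmas \ref{Sep} and \ref{Toep} evaluate the two sides. \done

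\section{Additional Definitions}\label{Defs}

\subsection{The Cycle Expansion}

If $G$ is finite with weighted adjacency matrix $W$, then
\begin{equation}\label{cyc}
\chi(G)=\det(I-W).
\end{equation}
Indeed, the terms of the expanded determinant correspond to cycle systems. A cycle of length $d$ contributes $(-1)^d$ from the entries and $(-1)^{d-1}$ from the permutation.

\subsection{The Quotient of a Periodic Network}\label{Quot}

The {\em quotient} of $\N$ has vertex set $V$ and one edge, of weight $\wt(e)z^{\text{rise}(e)}$, for each translation class of edges $e$. Its adjacency matrix is $W(z)$. Switching it along $P$ gives the quotient of $\N'$, since switching changes no rise. By \eqref{cyc}, $\det(I-W(z))$ has the form claimed in the introduction. Rising networks are the cylindrical networks of Galashin and Pylyavskyy \cite{GP}, who used this polynomial to obtain linear recurrences for path counts.

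Let $D$ be a positive integer bounding the absolute rise of every edge. A walk in the quotient decomposes into cycles and a path with fewer than $|V|$ edges. Hence
\begin{equation}\label{drift}
\text{rise}\geq-|V|D\ \text{ for walks in }\N,\qquad \text{rise}\le|V|D\ \text{ for walks in }\N'
\end{equation}
when $\N$ is rising and $\N'$ is falling. Moreover, a walk of rise $k$ in $\N$ has at most $k+|V|D$ cycles in its decomposition, so its length is bounded in terms of $k$. Thus $\sum_dW(z)^d$ converges to $(I-W(z))^{-1}$ as a matrix of formal Laurent series.

\section{Proofs of the Hamburger and Product Theorems}\label{Proofs}

\subsection{Proof of Theorem \ref{GHT}}

Let $W_1$ and $W_2$ be the adjacency matrices of $G_1$ and $G_2$. They are nilpotent, so $\det(I-W_i)=1$ and $(I-W_i)^{-1}$ is the matrix of path weights in $G_i$. Extend $X$ and $Y$ by zeros to matrices $\tilde X$ and $\tilde Y$ indexed by all vertices. Applying \eqref{cyc} with the edges from $G_2$ to $G_1$ negated, and taking a Schur complement, gives
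\[
Z(H)=\det\begin{bmatrix}I-W_1&-\tilde X\\ \tilde Y&I-W_2\end{bmatrix}
=\det\big(I+(I-W_1)^{-1}\tilde X(I-W_2)^{-1}\tilde Y\big).
\]
The matrix added to $I$ on the right vanishes outside the columns $v_1,\dots,v_k$, and its principal submatrix on these vertices is $AXBY$. This proves the first formula.

In a topological order of the $w_i$ the matrix $B$ is unitriangular, so $\det B=1$. The block determinant in the theorem is therefore
\[
\det(A+Y^{-1}B^{-1}X^{-1})=\det(I+AXBY)/\det(XY),
\]
which proves the second formula. \done

\subsection{Proof of Lemma \ref{Sep}}

Put $L=(|V|+1)D$. A cycle of $\N_{(-\infty,0)}$ or $\N_{[0,\infty)}$ must visit both halves. So each of its vertices $v$ lies on a path, contained in one half, that starts and ends in floors $-D,\dots,D$. Apply \eqref{drift} to the portions of this path before and after $v$. One portion bounds the floor of $v$ from below and the other from above, and we find that $v$ lies in floors $-L,\dots,L$. Hence $H$ and $H'$ are finite.

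Let $r>2L$. Suppose that a cycle of $\N_{[0,r)}$ visits both a negative floor and a floor $y\geq r$. Then it contains a path of rise greater than $r$ whose inner vertices lie in floors $0,\dots,r-1$, where the graph agrees with $\N'$. By \eqref{drift}, such a path has rise at most $(|V|+2)D\le2L$, a contradiction.

Every cycle therefore lies in the floors $y<r$ or in the floors $y\geq0$. In the first range the graph agrees with $\N_{[0,\infty)}$. In the second it agrees with $\N_{(-\infty,r)}$, a translate of $\N_{(-\infty,0)}$. The cycles of these two graphs lie in floors $[-L,L]$ and $[r-L,r+L]$, respectively. So all of them occur in $\N_{[0,r)}$, and no cycle of one kind meets a cycle of the other. The sum defining $\chi(\N_{[0,r)})$ factors accordingly. \done

\subsection{Proof of Lemma \ref{Switch}}

Delete the rows $t_a$ and the columns $s_a$ from $K$. For each switched path $p_0\to\cdots\to p_d$ and each $1\le i\le d$, negate row $p_{i-1}$, and give both this row and column $p_i$ the name $\varepsilon_i$.

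Consider the new row $\varepsilon_i$. The edge $p_{i-1}\to p_i$ contributes $1$ on the diagonal. The old diagonal $1$ contributes $-1$ in column $\varepsilon_{i-1}$ if $i>1$. Every other surviving edge $e$ out of $p_{i-1}$ contributes $+\wt(e)$. The new matrix is thus $I-W^*$, where $W^*$ is the adjacency matrix of $G^*$.

Jacobi's identity for complementary minors and \eqref{cyc} now prove the lemma up to a sign that does not depend on the weights. If all edges outside the switched paths have weight $0$, both sides equal $1$. So the sign is $+$. \done

\subsection{Proof of Lemma \ref{Toep}}

In terms of complete and elementary symmetric functions,
\[
g_{b-a}=\sum_{c\geq0}h_{c-a}(\alpha)\,e_{c-b}(-\beta)\qquad(0\le a,b<r).
\]
By the Cauchy--Binet formula and the two Jacobi--Trudi identities, the determinant is $\sum_\lambda s_\lambda(\alpha)s_{\lambda'}(-\beta)$, summed over the partitions with at most $r$ parts. Our assumption on $r$ makes $s_\lambda(\alpha)=0$ for all other partitions. The dual Cauchy identity \cite[Chapter I]{Mac} gives $\prod(1-\alpha_i\beta_j)$. \done

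\section{Applications of the Product Theorem}\label{Apps}

\subsection{Pillows and Periodic Networks}\label{Geo}

Put $\nu=n+m$, and let $\N$ be the periodic network with matrix \eqref{band}. Its vertices are the pairs $(j,y)$ with {\em index} $1\le j\le\nu$. Its edges are
\[
(j,y)\to(j+1,y),\qquad (j,y)\to(j+m,y-1),\qquad (j+m-1,y-1)\to(j,y),
\]
with weights $1$, $a_{2j}$ and $a_{2j-1}$. Call $j+my$ the {\em level} of $(j,y)$. Edges of the first and third kinds raise the level by $1$. Edges of the second kind preserve the level and increase the index. Hence $\N$ is rising. Let $P$ be the path $(1,0)\to\cdots\to(\nu,0)$.

Give the square $(x,y)$ the {\em label} $x-qy$, and call it even or odd according to its label. A step to the right adds $1$ to the label, and a step down adds $q$. Identify the vertex $(j,y)$ with the horizontal domino in row $y$ with labels $2j-1$ and $2j$. The edges of $\N$ are then given by the following rule.

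\medskip\noindent
{\bf Rule.} There is an edge from one domino to another when the even square of the first is adjacent to the odd square of the second. Its weight is that of the domino formed by these two squares.

\medskip
When row $y$ is switched, its $j$-th new vertex inherits the edges out of $(j,y)$ and the edges into $(j+1,y)$. We identify it with the domino with labels $2j$ and $2j+1$, for $1\le j<\nu$. The rule then describes every $\N_J$, except that non-horizontal edges out of switched rows are negated. Among unswitched rows, edges point east, northeast and southeast. Among switched rows, they point west, northwest and southwest.

Reverse all edges of $\N'$ and move it one column to the left. By the rule, the result is the network built from $a_2,\dots,a_{2n}$, with its edges of rise $\pm1$ negated. So $\N'$ is falling, and
\begin{equation}\label{Nprime}
\det(I-W'(z))=\prod_{\beta\in S[2,2n]}(1+\beta/z).
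\end{equation}

\begin{lemma}\label{Ident}
For this network, $Z(H)=T_n(a_1,\dots,a_{2n})$ and $Z(H')=T_n(a_2,\dots,a_{2n+1})$.
\end{lemma}

\noindent{\bf Proof.} In $\N_{(-\infty,0)}$, the dominoes of row $y\geq0$ begin in column $qy+1$. Those of row $-1-y$ end at label $2\nu-1=2n+q$, that is, in column $2n-qy$. The halves therefore touch along columns $1,\dots,2n$. The connecting edges join the dominoes $v_i$ and $w_i$ that cover columns $2i-1,2i$ in rows $0$ and $-1$, for $1\le i\le n$.

A path in the upper half moves at least one column east for each row that it descends. If it ends at some $v_i$, it is confined to $x\le2n-y$. The symmetric statement holds in the lower half. So all cycles lie inside $AP_n^q$.

There our graph is the digraph that Hanusa attaches to the all-horizontal tiling \cite[Section 5]{Han}. Symmetric difference with that tiling is a bijection from tilings to cycle systems. The digraph is strongly planar in his sense, so each cycle has exactly one edge from $G_2$ to $G_1$, and every cycle system has sign $+1$ \cite[Corollary 1.2]{Han}.

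The bijection preserves weights. Indeed, horizontal dominoes have weight $1$, the edges from $G_2$ to $G_1$ have been negated twice, and a path from $w_i$ to $w_j$ in $G_2$ has an even number of negated edges. This proves the first formula.

In $\N_{[0,\infty)}$ the upper rows begin at label $2$ and the lower rows end at label $2\nu$. After all edges are reversed, the same argument applies to the pillow moved one column to the right. Reversal does not affect $l(\CC)$, because a cycle crosses equally often in the two directions. \done

\subsection{Proof of Theorem \ref{Pillow}}

Theorem \ref{PT}, equation \eqref{Nprime} and Lemma \ref{Ident} give \eqref{pair}.

Next we show that $T_n(a_1,\dots,a_{2n-1},0)=T_{n-1}(a_1,\dots,a_{2n-2})$, where $T_0=1$. A vertical domino covering the last square of a lower row has weight $a_{2n}$. So when $a_{2n}=0$, every lower row must end in a horizontal domino. This forces a horizontal domino at the end of row $0$, then of row $1$, and so on. Removing these dominoes leaves $AP_{n-1}^q$.

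Now put $a_{2n+1}=0$ in \eqref{pair}. The last row of \eqref{band} vanishes, so $S[1,2n+1]$ becomes $S[1,2n-1]$. We obtain
\[
T_n(a_1,\dots,a_{2n})\,T_{n-1}(a_2,\dots,a_{2n-1})=\prod_{\alpha\in S[1,2n-1]}\ \prod_{\beta\in S[2,2n]}(1+\alpha\beta),
\]
and \eqref{single} follows by induction. \done

\subsection{The Roots for Unit Weights}

For the rest of this section, $m\geq2$ and all weights are $1$. For $\nu\geq m$, let $Q_\nu(z)=\det(I-W(z))$, where $W(z)$ has order $\nu$. Let $S_\nu$ be the multiset of reciprocal roots of $Q_\nu$. The function $\xi$ extends continuously to $[0,\pi]$ with $\xi(\pi)=0$. Let $R$ be its maximum.

The next lemma belongs to the theory of limiting spectra of band Toeplitz matrices \cite{Hir}. Integration along a curve on which a symbol is real is also used in \cite{SS}.

\begin{lemma}\label{Roots}
We have $S_\nu\subset(0,R]$, and for each $k\geq1$,
\[
\lim_{\nu\to\infty}\frac1\nu\sum_{\alpha\in S_\nu}\alpha^k=\frac1{m\pi}\int_0^\pi\xi(\psi)^k\,d\psi.
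\]
\end{lemma}

\noindent{\bf Proof.} In the quotient, mark the edges that raise the level and end at a multiple of $m$. Level and index agree modulo $m$, so a cycle of rise $k$ has exactly $k$ marked edges. Let $W_0$ and $W_1$ be the adjacency matrices, at $z=1$, of the unmarked and the marked edges. Then $W_0$ is nilpotent, and by \eqref{cyc},
\[
Q_\nu(z)=\det(I-W_0-zW_1)=\det(I-zC),
\]
where $C$ is the principal submatrix of $(I-W_0)^{-1}W_1$ on the $\lfloor\nu/m\rfloor$ multiples of $m$. The entries of $C^k$ count the paths of $\N$ that start on level $0$ and stop on first reaching level $mk$.

Order each level by index. Movement within a level is counted by an upper triangular matrix of ones. The step to the next level is counted by a $0$--$1$ matrix supported on two adjacent diagonals. All minors of these matrices are nonnegative, so the same is true of their product $C$. By the theorem of Gantmacher and Krein, a square matrix with nonnegative minors has real nonnegative eigenvalues \cite[Chapter 5]{Pin}. Hence $S_\nu\subset(0,\infty)$.

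Ignore the bounds on the index for a moment. Between its arrivals on two consecutive levels, a path changes its index by $1-m+ms$ for some $s\geq0$. The number of ways to do so is the coefficient of $w^s$ in $(1+w)/(1-w)$. So the number of paths that return to their initial index after $mk$ levels is
\[
\mu_k=\frac1{2\pi i}\oint\Phi(w)^k\,\frac{dw}w,\qquad \Phi(w)=w^{1-m}\Big(\frac{1+w}{1-w}\Big)^m,
\]
on a contour that surrounds $0$ but not $1$. Restoring the bounds, we see that each diagonal entry of $C^k$ is at most $\mu_k$. Equality holds for all but a number of entries that is bounded independently of $\nu$. Thus $\tr C^k\le\nu\mu_k$ and $\nu^{-1}\tr C^k\to\mu_k/m$.

Take the contour
\[
w(\psi)=\exp\big(i\psi-\arsinh(\sin\psi\,\cot\kappa\psi)\big),\qquad-\pi\le\psi\le\pi.
\]
It closes at $-1$ and meets the positive axis only at $w(0)<1$. For $0<\psi<\pi$ we have $1-|w|^2=2|w|\sin\psi\cot\kappa\psi$, so
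\[
\zeta=\frac{1+w}{1-w}=\frac{2|w|\sin\psi}{|1-w|^2}\,(\cot\kappa\psi+i)
\]
has argument $\kappa\psi$. As $m\kappa=m-1$, it follows that $\Phi(w)>0$. Also,
\[
w=\frac{|\zeta|^2-1+2i|\zeta|\sin\kappa\psi}{|\zeta+1|^2}
\]
has argument $\psi$, which gives $\sinh\log|\zeta|=\sin\kappa\psi\cot\psi$. Therefore $\Phi(w(\pm\psi))=\xi(\psi)$. Taking real parts in the contour integral yields $\mu_k=\frac1\pi\int_0^\pi\xi^k\,d\psi$, which proves the limit.

Finally, each $\alpha\in S_\nu$ satisfies $\alpha^k\le\tr C^k\le\nu R^k$ for all $k$. So $\alpha\le R$. \done

\subsection{Proof of Theorem \ref{Asy}}

Let $\Omega=\mathbb{C}\setminus[1/R,\infty)$. By Lemma \ref{Roots}, the function
\[
f_\nu(z)=\log Q_\nu(z)=\sum_{\alpha\in S_\nu}\log(1-\alpha z)
\]
is analytic in $\Omega$ and is $O(\nu)$ on compact subsets. We first show that it is linear in $\nu$ up to an exponentially small error.

The formal identity $-\log\det(I-W)=\sum_{d\geq1}\tr W^d/d$ gives
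\[
-[z^k]f_\nu=\sum_\omega\frac{\max(\nu-\text{width}(\omega),\,0)}{\text{length}(\omega)}.
\]
Here $\omega$ runs over the walks on $\Z$ from $0$ to $0$ with steps $1$, $m$ and $1-m$ that have $k$ more steps $1-m$ than steps $m$. The width is the maximum position minus the minimum. If $\omega$ has $d$ steps $m$, then it has $(m-1)k-d$ steps $1$, so $d\le(m-1)k$. Its width is therefore at most $(m-1)(k+d)<m^2k$. Hence $[z^k]f_\nu$ is an affine function of $\nu$ for $\nu\geq m^2k$.

It follows that $\Delta_\nu=f_{\nu+2}-2f_{\nu+1}+f_\nu$ vanishes at $0$ to order at least $\nu/m^2$. Identify $\Omega$ conformally with the unit disc, fixing $0$, and let $0<\rho<\rho'<1$. Since $\Delta_\nu=O(\nu)$ on the disc of radius $\rho'$, the Schwarz lemma gives $\Delta_\nu=O\big(\nu(\rho/\rho')^{\nu/m^2}\big)$ on the disc of radius $\rho$. Summing twice over $\nu$, we obtain analytic functions $F_1$ and $F_0$ on $\Omega$, vanishing at $0$, such that
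\begin{equation}\label{lin}
f_\nu=\nu F_1+F_0+O(\theta^\nu)
\end{equation}
on each compact set, with $\theta<1$ depending on the set. By Cauchy's estimates, \eqref{lin} may be differentiated. Comparing Taylor coefficients with Lemma \ref{Roots} shows that
\begin{equation}\label{F1}
F_1(z)=\frac1{m\pi}\int_0^\pi\log(1-\xi(\psi)z)\,d\psi.
\end{equation}

Let $\Gamma$ be the counterclockwise circle with diameter $[-1/(2R),\,2R]$. For $f$ and $g$ analytic in $\Omega$, put
\[
\langle f,g\rangle=\frac1{2\pi i}\oint_\Gamma f(-w)\,\frac{d}{dw}\big(g(1/w)\big)\,dw.
\]
For $\alpha,\beta\in[0,R]$, the residue theorem gives $\langle\log(1-\alpha z),\log(1-\beta z)\rangle=\log(1+\alpha\beta)$. So \eqref{pair} says that $2\log\#AP_n^q=\langle f_{n+m},f_{n+m-1}\rangle$. Substituting \eqref{lin} and enlarging $\theta$ slightly, we get
\begin{equation}\label{full}
\log\#AP_n^q=\tfrac12\big\langle(n+m)F_1+F_0,\ (n+m-1)F_1+F_0\big\rangle+O(\theta^n).
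\end{equation}
The main term is a quadratic polynomial in $n$. By \eqref{F1}, its leading coefficient $\frac12\langle F_1,F_1\rangle$ is the stated $c_2$.

It remains to identify $F_0$. The determinant $Q_\nu(z)$ is Toeplitz, with symbol
\[
\sigma(t)=1-t-z^{-1}t^m-zt^{1-m}.
\]
For small $z\neq0$ we have $|\sigma-1|<1$ on the circle $|t|=|z|^{2/q}$. By Rouch\'e's theorem, $t^{m-1}\sigma(t)$ has zeros $t_1,\dots,t_{m-1}$ inside this circle and zeros $t_m,\dots,t_q$ outside it. Thus $\sigma$ is a constant multiple of $\prod_{i<m}(1-t_i/t)\prod_{j\geq m}(1-t/t_j)$.

Write $\log\sigma=\sum\lambda_kt^k$ near the circle. The strong Szeg\H{o} theorem \cite[Chapter 2]{BG} states that $e^{-\nu\lambda_0}Q_\nu\to\exp\sum_{k\geq1}k\lambda_k\lambda_{-k}$. Comparison with \eqref{lin} gives
\begin{equation}\label{GE}
e^{F_1(z)}=-z^{-1}\prod_{j\geq m}(-t_j),\qquad e^{F_0(z)}=\prod_{i<m\le j}(1-t_i/t_j)^{-1}
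\end{equation}
for small $z\neq0$. These formulas determine $F_1$ and $F_0$ on $\Omega$ by analytic continuation. \done

\section{Generalizations}\label{Gen}

\subsection{Hanusa's Counterexample Revisited}

In the example of \cite[Section 6.1]{Han}, the two parts are the paths $v_1\to v_2\to v_3$ and $w_3\to w_2\to w_1$. We have $X=I$, and $Y$ is the matrix of the transposition $(2\;3)$. There are ten cycle systems, while $\det\left[\begin{smallmatrix}A&X\\-Y&B\end{smallmatrix}\right]=-5$. Theorem \ref{GHT} shows that the permutation belongs in the other off-diagonal block, and it gives $Z(H)=6=8-2$. The two negative systems are those containing the cycle $v_2\to w_2\to v_3\to w_3\to v_2$.

Hanusa's computations suggested that his matrix might have the right parity whenever $Y$ is an even permutation. This fails as well. Keep $G_1$ and $X$, remove the edges of $G_2$, and let $Y$ consist of $w_1\to v_2$, $w_2\to v_3$ and $w_3\to v_1$. There are four cycles, all through $v_1$, and hence five cycle systems. His determinant is $\det(A+Y)=4$.

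\subsection{The Scope of the Product Theorem}

Theorem \ref{PT} is not tied to the square lattice. To the network of Section \ref{Geo}, add edges $(j,y)\to(j+ms,y-s)$ and $(j+ms-1,y-s)\to(j,y)$ for $s\geq2$, with any weights that depend only on the type of edge, $j$ and $s$. The level argument still shows that $\N$ is rising. In $\N'$, every edge either lowers the level, or preserves it and decreases the index, so $\N'$ is falling. The theorem therefore applies, although edges now cross and the connecting edges need not be of Hanusa's form.

Two natural strengthenings are false. First, the $\alpha_i$ and $\beta_j$ do not determine $Z(H)$ alone. In the example of the introduction, exchanging $a$ and $c$ preserves them and changes $Z(H)$. Second, they do not determine $Z(H)Z(H')$ if two paths are switched in each floor. Two disjoint copies of that example with $c=0$ give $(1+ab)(1+a'b')$, which changes when $b$ and $b'$ are exchanged.

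\subsection{Conclusion}

The Hamburger Theorem holds for all connecting edges and all weights. For graphs obtained by switching a periodic network, its determinants multiply in pairs to a resultant, and this evaluates them for every odd pillow. We have not evaluated them for generalized Aztec pillows whose step lengths vary along a side, and we leave that problem open.

\end{document}
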